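\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bu}{\bullet}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\zim}{\xrightarrow{\sim}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\title{Small hypercoverings and a conjecture of Deligne}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

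\begin{abstract}
We give a short proof of Deligne's conjecture on one-motives, with integral coefficients and all three realizations, for varieties over any field of characteristic zero. The variety is resolved by smooth affine schemes with trivial N\'eron--Severi group, each carrying finitely many base points. The predicted one-motive then appears as an edge term of the descent spectral sequence, and realizations need only be computed for first cohomology groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\hfill \emph{Frustra fit per plura quod potest fieri per pauciora.}

\hfill William of Ockham
\medskip

\noindent{\bf Introduction.} Let $V$ be a complex variety. Among the mixed Hodge substructures of $H^n(V,\Z(1))/{\rm torsion}$ of type
$$(*)\qquad\{(0,0),(0,-1),(-1,0),(-1,-1)\}$$
there is a largest one, $t^n(V)$. It is the Hodge realization of a one-motive $I^n(V)$ over $\C$. P.~Deligne \cite[10.4.1]{h3} predicted that $I^n(V)$ can be built from $V$ by algebraic geometry alone. We take the conjecture in the form given to it in \cite{ram}.

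\begin{conj}\label{dc} {\rm (Deligne)}
There is a canonical algebraic construction, functorial in the field $k$ and the $k$-variety $V$, of a one-motive $L^n(V/k)$ and of maps from its $\ell$-adic and de Rham realizations to $H^n(\bar V,\Z_\ell(1))/{\rm torsion}$ and $H^n_{DR}(V/k)$, such that $L^n(V/\C)$ is canonically isomorphic to $I^n(V)$.
\end{conj}

In characteristic zero this is the main theorem of N.~Ramachandran's paper \cite[Theorem 5.7]{ram}. Our purpose is to give a simpler proof of that theorem in full (Theorem \ref{main}). We do not treat positive characteristic.

Curves were settled by Deligne \cite[10.3]{h3}, the $H^2$ of a projective surface by Carlson \cite{ca}, and the case $n=1$ in \cite{bs,ram1}. The proofs for general $n$ are of two kinds. Those of \cite{ram} and (up to isogeny) \cite{brs} resolve $V$ by smooth varieties with compatible compactifications. They assemble the one-motive from units, Picard varieties, boundary divisors and N\'eron--Severi groups lying in different degrees of the resolution, and most of the labour goes into matching the extensions between these pieces with those in cohomology. The proofs of \cite{bk,vo} (up to isogeny) use the derived Albanese functor on Voevodsky's motives, together with realization functors on that category.

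We arrange for the whole one-motive to lie in a single degree of the resolution, so that there is nothing to assemble. Two choices achieve this. Allowing Zariski coverings as well as proper ones, we may use only varieties with trivial N\'eron--Severi group; the idea of working with such varieties comes from Ayoub and Barbieri-Viale \cite{ab}. Their $H^q$ contributes nothing of type $(*)$ for $q\ge2$. We then remove $H^0$ by adding base points which themselves form a hypercovering. Only $H^1$ is left. The proof has three steps.\smallskip

\noindent{\bf Step 1} (\S\ref{constr}). Construct such a resolution $(U_\bu,S_\bu)$. For $n\ge2$, define $L^n\otimes\Q$ as the Cartier dual of $H_{n-1}(\Alb(U_\bu,S_\bu))$. One extra term in the complex takes care of $n\le1$.\smallskip

\noindent{\bf Step 2} (\S\ref{real}). Map its realizations to the cohomology of $V$ by an edge map. Lefschetz's theorem on $(1,1)$-classes shows that this map is injective with image $t^n(V)\otimes\Q$.\smallskip

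\noindent{\bf Step 3} (\S\ref{var}). Deduce independence of choices and functoriality. Then fix the integral structure by \'etale cohomology, as in \cite{ram}.\smallskip

As in the earlier proofs, the definitions are algebraic and complex analysis serves to verify their properties. No result of \cite{ram} or \cite{brs} is used. What we quote is standard, and is stated in \S\ref{prelim}.\medskip

\begin{small}
\noindent{\bf Notation.} The field $k$ has characteristic zero, $\bar k$ is an algebraic closure and $\G={\rm Gal}(\bar k/k)$. A \emph{variety} is any separated $k$-scheme of finite type, and $\bar V=V\times_k\bar k$. The integer $n\ge0$ is fixed. We set $L^n(\varnothing)=0$ and otherwise assume $V\ne\varnothing$.

A finite $\G$-stable subset $S\subset V(\bar k)$ is identified with a reduced closed subscheme of $V$, and $\Z(S)$ is the free abelian group on it.

The symbol $?$ stands for $B$ (only if $k=\C$), $et$ or $DR$. We write
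$$\cH^q_B(V)=H^q(V(\C),\Q(1)),\quad \cH^q_{et}(V)=H^q_{et}(\bar V,\hat\Z(1))\otimes\Q,\quad \cH^q_{DR}(V)=H^q_{DR}(V/k),$$
and likewise for pairs and for simplicial varieties.
\end{small}

\section{Preliminaries}\label{prelim}

\head{One-motives.}
We recall the following from \cite[\S\S10.1, 10.2]{h3}. A one-motive $M=[\Lambda\xrightarrow{u}A]$ consists of a discrete $\G$-module $\Lambda$, free of finite rank over $\Z$, a semi-abelian variety $A$, and an equivariant homomorphism $u:\Lambda\to A(\bar k)$. For $r\ge1$ put
$$T_rM=\{(x,g)\in\Lambda\times A(\bar k): u(x)=rg\}\,/\,\{(rx,u(x)):x\in\Lambda\}.$$
This is an extension of $\Lambda/r\Lambda$ by $A[r]$. The \'etale realization is $TM=\varprojlim T_rM$, and $TM/rTM=T_rM$. The de Rham realization is $T_{DR}M=\Lie A^\natural$, where $[\Lambda\xrightarrow{u^\natural}A^\natural]$ is the universal extension of $M$ by a vector group. For $k=\C$ the Hodge realization is
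$$T_\Z M=\{(x,v)\in\Lambda\times\Lie A: u(x)=\exp v\}.$$
Here $W_{-1}=H_1(A)$, $W_{-2}$ is the $H_1$ of the maximal torus of $A$, and $F^0$ is the kernel of $T_\Z M\otimes\C\to\Lie A$. The functor $T_\Z$ is an equivalence onto the torsion-free mixed Hodge structures of type $(*)$ with polarizable $Gr^W_{-1}$. The comparison isomorphisms $T_\Z M/r\zim T_rM$ and $T_\Z M\otimes\C\zim T_{DR}M$ are
\begin{equation}\label{comp}
(x,v)\mapsto(x,\exp(v/r)),\qquad (x,v)\mapsto v^\natural,
\end{equation}
where $v^\natural\in\Lie A^\natural$ is the unique lift of $v$ with $\exp v^\natural=u^\natural(x)$.

Put $T_B=T_\Z\otimes\Q$ and $T_{et}=T\otimes\Q$. The Cartier dual $M^*$ comes with natural isomorphisms $T_?(M^*)\cong(T_?M)^\vee(1)$. They are algebraically defined for $?=et,DR$ and are compatible with (\ref{comp}). One-motives up to isogeny form an abelian category \cite[\S1]{bk}, on which the $T_?$ and extension of the base field are exact and faithful.

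\head{Albanese varieties.}
Let $U$ be smooth and affine. By Serre \cite{se} there are a semi-abelian variety $A_U$ and a morphism $f:\bar U\to\bar A_U$ with the following property: every morphism from $\bar U$ to a semi-abelian variety is the sum of a locally constant map and $\phi\circ f$, for a unique homomorphism $\phi$. (For disconnected $\bar U$, take the product over the components.) The group $A_U$ is defined over $k$, is functorial in $U$, and commutes with extension of $k$ \cite[Appendix A]{wi}. The map $f$ is unique up to adding a locally constant map.

For $k=\C$, let $\Omega(U)$ be the space of one-forms on $U$ with logarithmic poles on a normal crossings compactification. Then $A_U=\Omega(U)^\vee/H_1(U,\Z)$, and we have (\cite{se,ii}; see \cite[\S3]{fu})
\begin{equation}\label{alb}
f_*:H_1(U,\Q)\zim H_1(A_U,\Q),\qquad f^*:(\Lie A_U)^\vee\zim\Omega(U).
\end{equation}

\head{Hodge theory.}
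The cohomology of complex varieties, simplicial varieties and pairs of these carries functorial mixed Hodge structures, compatible with the exact sequence of a pair \cite[\S\S8.2, 8.3]{h3}. We use three further facts.

(H1) If $U$ is a dense open subset of a smooth projective $X$, then $H^q(U,\Q)$ has weights $\ge q$, and its $W_q$ is the image of $H^q(X,\Q)$ \cite[3.2.15, 3.2.17]{h2}.

(H2) For a simplicial variety $Z_\bu$, the spectral sequence $H^q(Z_p)\Rightarrow H^{p+q}(Z_\bu)$ is one of mixed Hodge structures \cite[8.3.5]{h3}.

(H3) The Hodge types $(a,b)$ of $H^n(V,\Q)$ satisfy $a,b\ge0$ \cite[8.2.4]{h3}. If $V$ comes from a finitely generated subfield of $\C$, the weight filtrations on singular and \'etale cohomology correspond \cite[\S14]{poids}.

\head{Hypercoverings.}
An \emph{elementary covering} is a proper surjection, or the map $\coprod V_i\to V$ given by a finite Zariski open cover. A map $V'\to V$ is a \emph{covering} if some finite composite $V''\to V$ of elementary coverings factors through it. Coverings are stable under composition and base change, and are onto on $\bar k$-points.

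For a simplicial variety $U_\bu$ augmented to $U_{-1}=V$, put $M_0(U)=V$ and
$$M_p(U)=\{(x_0,\dots,x_p)\in (U_{p-1})^{p+1}: d_ix_j=d_{j-1}x_i\text{ for }i<j\}\qquad(p\ge1).$$
We call $U_\bu$ a \emph{hypercovering} if $(d_0,\dots,d_p):U_p\to M_p(U)$ is a covering for all $p\ge0$. Hypercoverings are stable under base change and under products over $V$. They satisfy cohomological descent:
\begin{equation}\label{desc}
\cH^*_?(V)\zim\cH^*_?(U_\bu).
\end{equation}
For singular and \'etale cohomology see \cite[5.3.5]{h3} and \cite{sd}. De Rham cohomology, in Hartshorne's or Deligne's sense, is hypercohomology for the $h$-topology \cite[\S\S3.2, 3.3]{hm}, and our coverings are $h$-coverings.

\head{The spectral sequence of a pair.}
Let $U_\bu$ have smooth affine terms, and let $S_\bu\subset U_\bu$ be a simplicial subscheme with finite, reduced, non-empty terms. In each theory there is a spectral sequence
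\begin{equation}\label{ss}
E_1^{p,q}=\cH^q_?(U_p,S_p)\Rightarrow\cH^{p+q}_?(U_\bu,S_\bu).
\end{equation}
In the \'etale case it is obtained from the spectral sequences of finite groups with coefficients $\mu_r$. In the de Rham case it comes from the double complex with columns $[I_p\to\Omega^1(U_p)\to\Omega^2(U_p)\to\cdots]$, where $I_p\subset\mathcal O(U_p)$ is the ideal of $S_p$. Over $\C$, the comparison isomorphisms of Artin and Grothendieck respect (\ref{desc}), (\ref{ss}) and the exact sequence of the pair.

\begin{lem}\label{mhs}
For $?=B$, {\rm(\ref{ss})} is a spectral sequence of mixed Hodge structures.
\end{lem}

\begin{proof}
The affine variety $Z_p={\rm Spec}(\C+I_p)$ is $U_p$ with $S_p$ collapsed to a point $z$. The map $(U_\bu,S_\bu)\to(Z_\bu,z)$ therefore identifies (\ref{ss}) with the spectral sequence of $(Z_\bu,z)$. The latter is the kernel of the split surjection from the spectral sequence of $Z_\bu$ to that of $z$. Apply (H2).
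\end{proof}

\head{Reduction to $\C$.}
Any countable diagram of varieties and one-motives is defined over a countable subfield of $k$, whose algebraic closure embeds in $\C$. \'Etale cohomology and $T$ are unchanged by an extension of algebraically closed fields, while de Rham cohomology and $T_{DR}$ commute with it. So if maps between these groups are constructed compatibly with field extension, their equality, injectivity or bijectivity may be checked for $k=\C$. We call this \emph{reduction to $\C$}.

\section{Construction of $L^n$ for a resolution}\label{constr}

\head{Small varieties.}

\begin{defn}
A variety $U$ is \emph{small} if it is affine and is a dense open subset of a smooth projective variety $X$ such that $NS(\bar X)$ is generated by divisors disjoint from $\bar U$.
\end{defn}

Smallness is preserved by finite disjoint unions and by extension of $k$.

\begin{lem}\label{small}
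{\rm(i)} Every variety has a covering by a small variety.

{\rm(ii)} Every hypercovering $W_\bu$ of $V$ receives a $V$-morphism from a hypercovering $U_\bu$ of $V$ with small terms. In particular, taking $W_\bu$ constant, such $U_\bu$ exist.
\end{lem}

\begin{proof}
(i) Pass to an affine open cover, then to reduced irreducible components, and resolve the singularities of their projective closures. This reduces us to an open subset $V$ of a connected smooth projective $X$. Let $x\in V$ be a closed point. Choose finitely many divisors generating $NS(\bar X)$, and move them by linear equivalence away from the finitely many points above $x$. The image of their supports in $X$ is a closed set not containing $x$. An affine neighbourhood of $x$ in $V$ which avoids this set is small, and finitely many such neighbourhoods cover $V$.

(ii) This is the usual induction on skeleta \cite[\S6.2]{h3}. Given $U_\bu\to W_\bu$ in degrees $<p$, use (i) to choose a covering
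$$N_p\to M_p(U)\times_{M_p(W)}W_p$$
with $N_p$ small. Let $U_p$ be the disjoint union of one copy of $N_j$ for each increasing surjection $[p]\to[j]$; the copies with $j<p$ receive the degeneracies. Then $U_p$ is small. The map $U_p\to M_p(U)$ is a covering because its restriction to $N_p$ is one.
\end{proof}

\head{Base points.}
Let $U_\bu$ be a hypercovering of $V$. A \emph{marking} of $U_\bu$ is a family of finite $\G$-stable subsets $S_p\subset U_p(\bar k)$, $p\ge-1$, stable under faces, degeneracies and the augmentation.

\begin{defn}
A \emph{resolution} of $V$ is a hypercovering $U_\bu$ with small terms, together with a marking $S_\bu$ such that

(a) $S_p$ meets every connected component of $\bar U_p$ for $0\le p\le n+2$;

(b) $S_\bu$ is a hypercovering of $S_{-1}$, that is, $S_p\to M_p(S)$ is onto for all $p\ge0$.

\noindent A morphism of resolutions is a map of augmented simplicial varieties which respects the markings.
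\end{defn}

\begin{lem}\label{mark}
Every marking $P_\bu$ of a hypercovering $U_\bu$ is contained in a marking satisfying {\rm(a)} and {\rm(b)}. In particular, $V$ has a resolution.
\end{lem}

\begin{proof}
Add to $P_\bu$ a point of each component of $\bar U_0,\dots,\bar U_{n+2}$, together with the images of these points under $\G$ and all simplicial operators. The result is finite in each degree, so we may assume that $P_\bu$ satisfies (a).

Put $S_{-1}=P_{-1}$, and suppose $S_\bu$ defined in degrees $<p$. Choose a lift to $U_p(\bar k)$ of each element of the finite set $M_p(S)\subset M_p(U)(\bar k)$. Let $S_p$ consist of the conjugates of these lifts, the set $P_p$, and (if $p\ge1$) the degeneracies of $S_{p-1}$. All faces of these points lie in $S_{p-1}$, so the induction continues.
\end{proof}

\head{Definition of $L^n$.}
Let $U$ be smooth and affine, and let $S\subset U(\bar k)$ be finite and $\G$-stable. Let $\Lambda\subset\Z(S)$ be the group of cycles which have degree zero on each component of $\bar U$. Put
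$$\Alb(U,S)=[\Lambda\xrightarrow{u}A_U],\qquad u\Big(\sum m_s\,s\Big)=\sum m_sf(s).$$
The map $u$ does not depend on the choice of $f$. Hence $\Alb(U,S)$ is a one-motive over $k$, covariant in $(U,S)$ and compatible with extension of $k$.

A resolution $R=(U_\bu,S_\bu)$ now gives a complex of one-motives
\begin{equation}\label{cx}
\cdots\to\Alb(U_1,S_1)\to\Alb(U_0,S_0)\to[\Z(S_{-1})\to0].
\end{equation}
The last term has degree $0$, and the last map is induced by the augmentation. The other maps are alternating sums of faces.

\begin{defn}\label{ln}
The isogeny one-motive $L^n(R)$ is the $n$-th cohomology of the Cartier dual of the complex (\ref{cx}).
\end{defn}

It is contravariant in $R$ and commutes with extension of $k$.

\section{Hodge, de Rham and \'etale realizations of $L^n$}\label{real}

\head{The first cohomology group.}

\begin{prop}\label{h1}
Let $U$ be smooth and affine, and let $S$ meet every component of $\bar U$. There are isomorphisms
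$$\theta_?:T_?(\Alb(U,S)^*)\zim\cH^1_?(U,S),$$
natural in $(U,S)$, with the following properties.

{\rm(i)} $\theta_B$ is an isomorphism of mixed Hodge structures.

{\rm(ii)} $\theta_{et}$ and $\theta_{DR}$ are algebraically defined and commute with extension of $k$, and $\theta_{et}$ is $\G$-equivariant. Over $\C$ both correspond to $\theta_B$ under the comparison isomorphisms.

{\rm(iii)} The dual of $\Alb(U,S)\to[\Z(S)\to0]$ is realized, up to sign, by the connecting map $\cH^0_?(S)\to\cH^1_?(U,S)$.
\end{prop}

\begin{proof}
Write $M=[\Lambda\xrightarrow{u}A]$ for $\Alb(U,S)$. Since $T_?(M^*)=(T_?M)^\vee(1)$, a class in the first cohomology of $(U,S)$ with coefficients in $T_?M$ defines a map $\theta_?$. We give this class in each theory. Let $\omega$ and $\omega^\natural$ be the canonical invariant one-forms on $A$ and $A^\natural$, with values in their Lie algebras. They are closed.\smallskip

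\emph{Hodge realization.} Let $k=\C$. For a one-chain $\gamma$ with boundary in $\Z(S)$ we have $\partial\gamma\in\Lambda$ and $\exp\int_\gamma f^*\omega=u(\partial\gamma)$. Our class is the natural homomorphism
$$\iota:H_1(U,S;\Z)\to T_\Z M,\qquad\gamma\mapsto\Big(\partial\gamma,\int_\gamma f^*\omega\Big).$$
The source is an extension of $\Lambda$ by $H_1(U)$, and the target is an extension of $\Lambda$ by $H_1(A)$. The map $\iota$ induces the identity on $\Lambda$ and $f_*$ on $H_1(U)$. So $\iota\otimes\Q$ is bijective by (\ref{alb}).

Rationally, these two subgroups are the steps $W_{-1}$. The step $W_{-2}$ is also preserved, because $W_{-2}H_1(U)$ maps to zero in the $H_1$ of the abelian quotient of $A$, which is pure of weight $-1$.

The only non-trivial step of $F$ is $F^0$. The Hodge filtration of $H^1(U,S)$ is induced by the stupid filtration of the logarithmic de Rham complex, with $\mathcal O$ replaced by the ideal of $S$. Thus $F^1H^1(U,S)$ consists of the classes of the forms in $\Omega(U)$, and $F^0H_1(U,S)$ is their annihilator. By (\ref{alb}) this is the kernel of $\gamma\mapsto\int_\gamma f^*\omega$, which is $\iota^{-1}(F^0)$. So $\iota\otimes\Q$ is a bijective morphism of mixed Hodge structures, and (i) follows. The first coordinate of $\iota$ gives (iii) for $?=B$.\smallskip

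For the other two classes we work over $\bar k$. Choose a point of $S$ in each component of $\bar U$, and normalize $f$ to vanish at these points. For $s\in S$ put $\sigma(s)=s-s_0\in\Lambda$, where $s_0$ is the chosen point in the component of $s$. Then $f(s)=u(\sigma(s))$. Over $\C$, the group $H_1(U,S;\Z)$ is generated by paths $\gamma$ from a point $s\in S$ to a point $s'\in S$. For such a path we write $\iota(\gamma)=(s'-s,v)$.\smallskip

\emph{De Rham realization.} The pull-back of $A^\natural\to A$ by $f$ is a torsor under a vector group over an affine scheme, so it is trivial. Since $\mathcal O(U)\to\mathcal O(S)$ is onto, $f$ has a lift $f^\natural$ to $A^\natural$ with $f^\natural(s)=u^\natural(\sigma(s))$ for all $s\in S$. Take the class of the closed form $f^{\natural*}\omega^\natural$.

Over $\C$, the integral of this form along $\gamma$ lifts $v$, and its exponential is $f^\natural(s')-f^\natural(s)=u^\natural(s'-s)$. So it is the image of $\iota(\gamma)$ under (\ref{comp}).\smallskip

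\emph{\'Etale realization.} The scheme
$$\{(y,x,g)\in\bar U\times\Lambda\times\bar A: f(y)+u(x)=rg\}/\Lambda,$$
where $x'\in\Lambda$ acts by adding $(rx',u(x'))$ to $(x,g)$, is a finite \'etale $T_rM$-torsor over $\bar U$. It is trivialized over $S$ by $s\mapsto(s,-\sigma(s),0)$. Take its class in $H^1_{et}(\bar U,\bar S;T_rM)$.

Over $\C$, the lift of $\gamma$ starting at $(s,-\sigma(s),0)$ ends at $(s',-\sigma(s),\exp(v/r))$. This differs from $(s',-\sigma(s'),0)$ by $(s'-s,\exp(v/r))$. So the monodromy along $\gamma$ is the image of $\iota(\gamma)$ under (\ref{comp}).\smallskip

Thus, whatever choices are made, the two algebraic classes correspond over $\C$ to $\iota$. By reduction to $\C$, they are independent of the choices, the \'etale classes are compatible as $r$ varies, and the resulting maps $\theta_{et}$, $\theta_{DR}$ are natural isomorphisms satisfying (iii). Being independent of the choices, they commute with all homomorphisms of algebraically closed fields, in particular with $\G$. So $\theta_{et}$ is equivariant and $\theta_{DR}$ descends to $k$.
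\end{proof}

\head{The edge map.}
Let $R=(U_\bu,S_\bu)$ be a resolution of $V$. We treat the three theories together and drop the index from $\cH$. By (\ref{h1}) and the exactness of $T_?$, the group $T_?L^n(R)$ is the $n$-th cohomology of the complex
$$K:\quad\cH^0(S_{-1})\to\cH^1(U_0,S_0)\to\cH^1(U_1,S_1)\to\cdots,$$
which starts in degree $0$. After its first term, $K$ is the row $q=1$ of (\ref{ss}).

By (a), we have $E_1^{p,0}=0$ for $p\le n+2$. Hence, for $1\le m\le n+1$, no non-zero differential leaves $E_r^{m-1,1}$ when $r\ge2$, and $E_\infty^{m,0}=0$. We obtain edge maps
$$e_m:E_2^{m-1,1}\twoheadrightarrow E_\infty^{m-1,1}\hra\cH^m(U_\bu,S_\bu),$$
and $e_1$ is an isomorphism.

By (b) and (\ref{desc}), the cohomology of $S_\bu$ is $K^0$ in degree $0$ and vanishes in other degrees. The exact sequence of the pair $(U_\bu,S_\bu)$ therefore reduces to isomorphisms
\begin{equation}\label{high}
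\cH^m(U_\bu,S_\bu)\zim\cH^m(V)\qquad(m\ge2)
\end{equation}
and, using $e_1$, an exact sequence
\begin{equation}\label{low}
0\to\cH^0(V)\to K^0\to\Ker(K^1\to K^2)\to\cH^1(V)\to0.
\end{equation}

\begin{defn}
The map $\lambda_?:T_?L^n(R)=H^n(K)\to\cH^n_?(V)$ is $e_n$ followed by (\ref{high}) if $n\ge2$. If $n\le1$ it is the isomorphism given by (\ref{low}).
\end{defn}

These maps are natural in $R$. The maps $\lambda_{et}$ and $\lambda_{DR}$ are algebraically defined and commute with extension of $k$, and $\lambda_{et}$ is $\G$-equivariant. Over $\C$ they correspond to $\lambda_B$, which is a morphism of mixed Hodge structures by (\ref{h1}) and (\ref{mhs}).

\head{The image of the edge map.}
Call a rational mixed Hodge structure \emph{negligible} if none of its simple subquotients is of type $(*)$. Subquotients and extensions of negligible structures are negligible. A negligible structure of type $(*)$ is zero.

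\begin{lem}\label{negl}
If $U$ is a small complex variety, then $H^q(U,\Q(1))$ is negligible for $q\ge2$.
\end{lem}

\begin{proof}
A pure structure of positive weight is negligible. By (H1) it only remains to consider $W_0H^2(U,\Q(1))$, the image of $H^2(X,\Q(1))$, with $X$ as in the definition of smallness. It is pure of weight $0$, so a simple subquotient of type $(*)$ would be $\Q(0)$. The polarizable structure $H^2(X,\Q(1))$ is semisimple, so there would then be a Hodge class on $X$ with non-zero restriction to $U$. But by Lefschetz's theorem the Hodge classes come from $NS(X)\otimes\Q$, and this space is spanned by divisors disjoint from $U$.
\end{proof}

\begin{thm}\label{hodge}
For $k=\C$, the map $\lambda_B$ is an isomorphism of $T_BL^n(R)$ onto $t^n(V)\otimes\Q$.
\end{thm}

\begin{proof}
The kernel and cokernel of $\lambda_B$ are negligible. Indeed, they vanish if $n\le1$. If $n\ge2$, the kernel is a successive extension of quotients of the terms $E_q^{n-1-q,q}$ with $q\ge2$. The cokernel is a successive extension of the terms $E_\infty^{n-q,q}$ with $q\ge2$. All of these are subquotients of structures $\cH^q_B(U_p,S_p)=\cH^q_B(U_p)$ with $q\ge2$, and (\ref{negl}) applies.

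The source of $\lambda_B$ is of type $(*)$. Hence the kernel is zero and the image lies in $t^n(V)\otimes\Q$. The image of $t^n(V)\otimes\Q$ in the cokernel is both negligible and of type $(*)$, so it is zero.
\end{proof}

\begin{cor}\label{inj}
For any $k$, the maps $\lambda_{et}$ and $\lambda_{DR}$ are injective. A morphism of resolutions over the identity of $V$ induces an isomorphism on $L^n$.
\end{cor}

\begin{proof}
Reduce to $\C$ and apply (\ref{hodge}). For the second statement, note that the Hodge realization of the induced map is the identity of $t^n(V)\otimes\Q$.
\end{proof}

\section{The one-motives $L^n(V)$}\label{var}

\head{Independence of the resolution.}

\begin{lem}\label{funct}
Let $h:V'\to V$ be a morphism, and let $R'$ and $R$ be resolutions of $V'$ and $V$. There is a unique morphism $L^n(R)\to L^n(R')$ which corresponds under $\lambda_{et}$ to $h^*:\cH^n_{et}(V)\to\cH^n_{et}(V')$. It also corresponds to $h^*$ under $\lambda_{DR}$ and, if $k=\C$, under $\lambda_B$.
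\end{lem}

\begin{proof}
Uniqueness holds because $\lambda_{et}$ is injective and $T_{et}$ is faithful. For existence, write $R=(U_\bu,S_\bu)$ and $R'=(U'_\bu,S'_\bu)$. By (\ref{small}) and (\ref{mark}), $V'$ has a resolution $R''$ whose hypercovering maps to $U'_\bu\times_VU_\bu$. By (\ref{mark}) we may enlarge the markings of $R$ and $R'$ to contain the images of the marking of $R''$. This gives morphisms of resolutions
$$R'\to R'_+\leftarrow R''\to R_+\leftarrow R.$$
The third lies over $h$. The others lie over identity maps, so they induce isomorphisms on $L^n$ by (\ref{inj}). The resulting composite $L^n(R)\to L^n(R')$ has the required properties, since the $\lambda_?$ are natural.
\end{proof}

By uniqueness, these morphisms are compatible with composition. Taking $h={\rm id}$, we see that $L^n(R)$ is independent of $R$ up to a canonical isomorphism. We denote it by $L^n(V)\otimes\Q$. It is a contravariant functor of $V$. It commutes with extension of $k$, because a resolution remains one after such an extension.

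\head{The integral structure.}
The use of the next lemma follows \cite[\S5]{ram} and \cite{mr}. We include a proof.

\begin{lem}\label{latt}
Let $M=[\Lambda\xrightarrow{u}A]$ be a one-motive.

{\rm(i)} Let $M'$ be another one. A morphism $\phi:M\otimes\Q\to M'\otimes\Q$ which carries $TM$ into $TM'$ comes from a unique morphism $M\to M'$.

{\rm(ii)} Let $\Gamma\subset T_{et}M$ be a $\G$-stable $\hat\Z$-submodule commensurable with $TM$. There is a one-motive $M'$ with an isomorphism $M\otimes\Q\cong M'\otimes\Q$ which identifies $\Gamma$ with $TM'$. By {\rm(i)}, it is unique up to a unique isomorphism.
\end{lem}

\begin{proof}
(i) Uniqueness holds because ${\rm Hom}(M,M')$ is torsion-free. Choose $r$ such that $r\phi$ is a morphism of one-motives. It induces zero on $T_rM$, hence on $\Lambda/r\Lambda$ and on $A[r]$. So its two components have the form $r\alpha$ and $r\beta$. Given $x\in\Lambda$, choose $g$ with $rg=u(x)$. The image $(r\alpha(x),\beta(u(x)))$ of $(x,g)$ vanishes in $T_rM'$, which means that $\beta(u(x))=u'(\alpha(x))$. Thus $(\alpha,\beta)$ is a morphism inducing $\phi$.

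(ii) After multiplying $\Gamma$ by an integer, we have $TM\subset\Gamma\subset r^{-1}TM$ for some $r$. Let $D$ be the group of pairs $(x,g)$ with $u(x)=rg$ whose class lies in $r\Gamma/rTM\subset T_rM$. It is a finitely generated group with a discrete $\G$-action, and its torsion subgroup $D_0$ lies in $A[r]$. Put
$$M'=[D/D_0\to A/D_0],\qquad(x,g)\mapsto g.$$
The map $x\mapsto(rx,u(x))$ and the projection $A\to A/D_0$ form an isogeny $M\to M'$. To see that $TM'=\Gamma$, reduce to $\C$. Inside $(\Lambda\otimes\Q)\times\Lie A$ we then have $T_\Z M'=\{(y,v):(ry,\exp v)\in D\}$. By (\ref{comp}), this is $\Gamma\cap r^{-1}T_\Z M$, whose completion is $\Gamma$.
\end{proof}

Write $L^n(V)\otimes\Q=M\otimes\Q$, and put
$$\Gamma=\lambda_{et}^{-1}\big(H^n_{et}(\bar V,\hat\Z(1))/{\rm torsion}\big)\subset T_{et}M.$$
If $k=\C$, then $t^n(V)$ is the intersection of $t^n(V)\otimes\Q$ with $H^n(V,\Z(1))/{\rm torsion}$. So (\ref{hodge}) and the flatness of $\hat\Z$ over $\Z$ give
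\begin{equation}\label{gam}
\lambda_{et}:\Gamma\zim t^n(V)\otimes\hat\Z.
\end{equation}
By reduction to $\C$, the $\G$-stable module $\Gamma$ is commensurable with $TM$ for every $k$.

\begin{defn}
$L^n(V/k)$ is the one-motive attached by (\ref{latt}) to $L^n(V)\otimes\Q$ and $\Gamma$.
\end{defn}

\begin{thm}\label{main}
Conjecture {\rm\ref{dc}} holds over every field $k$ of characteristic zero. The one-motive $L^n(V/k)$ is contravariant in $V$ and commutes with extension of $k$. It comes with the following functorial maps, the first two of which are algebraically defined:

{\rm(i)} a $\G$-equivariant injection $\lambda_{et}:TL^n(V/k)\hra H^n_{et}(\bar V,\hat\Z(1))/{\rm torsion}$;

{\rm(ii)} a $k$-linear injection $\lambda_{DR}:T_{DR}L^n(V/k)\hra H^n_{DR}(V/k)$;

{\rm(iii)} for $k=\C$, a canonical isomorphism $L^n(V/\C)\zim I^n(V)$, under which {\rm(i)} and {\rm(ii)} are induced by the inclusion of $t^n(V)$ in $H^n(V,\Z(1))/{\rm torsion}$.

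If $k$ is finitely generated over $\Q$, then $\lambda_{et}$ maps $T_{et}W_iL^n(V/k)$ into $W_i\cH^n_{et}(V)$ for $i=-2,-1,0$, and onto it for $i=-2,-1$.
\end{thm}

\begin{proof}
Pull-back and extension of $k$ respect integral \'etale cohomology, and hence respect $\Gamma$. Functoriality thus follows from (\ref{funct}) and (\ref{latt})(i). Statements (i) and (ii) follow from (\ref{inj}) and the definition of $\Gamma$.

Let $k=\C$. By (\ref{hodge}), $\lambda_B$ maps $T_\Z L^n(V/\C)$ onto a lattice in $t^n(V)\otimes\Q$. By (\ref{gam}) this lattice has the same completion as $t^n(V)$, so it equals $t^n(V)$. Since $T_\Z$ is fully faithful, we get the isomorphism in (iii). The compatibility in (iii) holds because $\lambda_{et}$ and $\lambda_{DR}$ correspond to $\lambda_B$.

For the last statement, embed $k$ in $\C$. By (H3) it suffices to prove it for $\lambda_B$, which identifies the weight filtration of $T_BL^n$ with that of $t^n(V)\otimes\Q$. Again by (H3), $W_{-1}H^n(V,\Q(1))$ is of type $(*)$, so it is contained in $t^n(V)\otimes\Q$. This gives equality for $i\le-1$.
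\end{proof}

\section{An example and related results}

\head{Recovering the N\'eron--Severi group.}
No N\'eron--Severi group occurs in the complex (\ref{cx}). The following example, which is not needed for the proof, shows how one appears in its cohomology.

\begin{rem}
Let $k=\bar k$ and let $V$ be smooth, projective and connected. Let $U_\bu$ be the \v{C}ech nerve of an open cover $(V_i)_{i\in I}$ obtained as in (\ref{small})(i). Let $D^p$ be the sum, over $(i_0,\dots,i_p)\in I^{p+1}$, of the groups of divisors on $V$ disjoint from $V_{i_0}\cap\dots\cap V_{i_p}$. By \cite{se}, the lattice of $\Alb(U_p,S_p)^*$ is the kernel $D^p_0$ of the surjection $D^p\to NS(V)^{I^{p+1}}$.

The complex $D^\bu$ is acyclic: a prime divisor $E$ contributes the cochains of the simplex on $I$ relative to the non-empty face $\{i:E\cap V_i\ne\varnothing\}$. Hence $H^1(D_0^\bu)\cong NS(V)$. Up to isogeny this is the lattice of $L^2(V)$, as expected.\qed
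\end{rem}

\head{Related work.}
Theorem \ref{main} is due to Ramachandran \cite{ram}. Its form up to isogeny was obtained independently by Barbieri-Viale, Rosenschon and Saito \cite{brs}. The plan of constructing an isogeny one-motive on a hypercovering, and then selecting a lattice by \'etale cohomology, is that of \cite{ram}.

Small varieties are the affine ``$NS^1$-local'' schemes of Ayoub and Barbieri-Viale \cite[\S2]{ab}, who use them to derive the Albanese functor on sheaves with transfers. That construction is the closest antecedent of (\ref{cx}). The separation of Hodge structures of type $(*)$ from the rest, by semisimplicity and Lefschetz's theorem, also underlies the proof in \cite[Part 4]{bk}. Edge maps of a local-to-global spectral sequence are used in connection with one-motives in \cite{bv}.

Proposition \ref{h1} is a variant of known results on $H^1$ (\cite[10.3]{h3}, \cite{bs}, \cite{ram1}); we proved it to keep the argument self-contained. What the present proof adds is the combination of small hypercoverings with a hypercovering of base points. This reduces every $H^n$, in all three realizations at once, to that proposition and the edge map $e_n$.

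\end{document}
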